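# On the clustering property at fixed overlap in short range spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two clones of a finite dimensional Ising spin glass are clustering at a fixed value $Q$ of their overlap: for almost every $Q$, the connected correlation of two local overlaps tends to zero at large distance, in every direction. The model is the Gaussian Edwards–Anderson model with additional pair couplings, which may be arbitrarily weak and may decay arbitrarily fast. The result holds in every dimension, including three, and at every positive temperature, with no assumption on the number of states. The overlap being fixed is that of the infinite system. When the overlap of the periodic box is fixed instead, we identify the large distance limit of the correlation. We do not obtain the decay exponent.

---

Once the value of a good order parameter is fixed, distant regions of a system should become uncorrelated. For spin glasses the candidate is the overlap, and the theory of replica symmetry breaking (RSB) [1] predicts that fixing it is enough. Contucci, Giardinà, Giberti, Parisi and Vernia [2] gave numerical evidence for this in the three dimensional Edwards–Anderson (EA) model [3]. Our purpose is to prove it for a class of short range models.

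Take clones $\sigma^1,\sigma^2,\dots$, that is, independent equilibrium configurations with the same couplings. Their local overlaps are $q^{ab}_x=\sigma^a_x\sigma^b_x$, and $R_{ab}$ is the spatial average of $q^{ab}$. We write $q=q^{12}$ and $R=R_{12}$, and $P$ for the law of $R$. With $\mathbb E$ the joint thermal and disorder average, set

$$
G(x|Q)=\mathbb E[q_0q_x\mid R=Q],\qquad C(x|Q)=G(x|Q)-Q^2 . \tag{1}
$$

As in [2], each sample is weighted by its probability of producing the overlap $Q$. Clustering means that $C(x|Q)\to0$ as $|x|\to\infty$.

The ergodic theorem says only that the volume average of $C$ vanishes. This leaves room for periodic modulations. It also leaves room for correlations that persist on sets of zero density, such as the lattice axes, where the measurements of [2] were made.

Let us summarize what is known. In high dimension the expansion around mean field theory gives $C\sim|x|^{-\alpha}$, with $\alpha=d-4$, $d-3$ and $d-2$ for $Q=0$, $0<|Q|<q_{EA}$ and $|Q|=q_{EA}$ respectively [4]. In $d=3$, simulations with Bernoulli couplings find a power law for sides up to 20 [2] and 32 [5], with $\alpha=0.38(2)$ at $Q=0$.

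Rigorous results in fixed dimension include stochastic stability [6], ultrametricity of the link overlap under a generic perturbation [7], and single replica equivalence [8]. Two recent works control the spatial dependence of the overlap. Aronow, Lopatto, Marinari and Parisi [9] show that the overlaps of nearby windows agree in the EA model in a Gaussian field as $d\to\infty$. They do not reach $|x|\to\infty$ at fixed $d$. Franz, Parisi and Ricci-Tersenghi [10] show that the overlap of an interval approaches the global one in chains with coupling variances $|x|^{-\rho}$, $1<\rho<2$, where the couplings are not absolutely summable. We know of no earlier proof of clustering at low temperature for absolutely summable couplings in fixed dimension $d\ge3$.

Our model is specified by a function $v$ on $\mathbb Z^d\setminus\{0\}$ such that

$$
v(x)=v(-x)>0,\qquad \sum_x\sqrt{v(x)}<\infty . \tag{2}
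$$

On the torus of side $L$, each pair $e=\{x,y\}$ of distinct sites carries an independent centered Gaussian coupling $J_e$ of variance $v_e=\sum_{z\in\mathbb Z^d}v(x-y+Lz)$. The Gibbs measure is

$$
\mu_J(\sigma)=Z(J)^{-1}\exp\sum_{e=\{x,y\}}J_e\sigma_x\sigma_y ,
$$

with the temperature absorbed in $v$. For example, one can take $v=\beta^2$ for nearest neighbours and $v(x)=\beta^2\varepsilon^2e^{-|x|}$ otherwise, with any $\beta,\varepsilon>0$.

Let $\mathbb P$ be any subsequential weak limit, as $L\to\infty$, of the law of $(J,\sigma^1,\sigma^2,\dots)$. It is invariant under translations $\tau_x$, permutations of the clones, and reversal of any clone. A bar denotes the limit of the average over centered cubes $W\uparrow\mathbb Z^d$, which exists by the ergodic theorem. Thus $R_{ab}=\overline{q^{ab}}$, and (1) refers to $\mathbb P$. Put $\Gamma_x=\overline{q\,\tau_xq}$.

**Theorem.** *For every $d\ge1$, every $v$ satisfying (2) and every limit $\mathbb P$, the following hold.*

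*(a) $\Gamma_x\to R^2$ in $L^2(\mathbb P)$ as $|x|\to\infty$.*

*(b) $C(x|Q)\to0$ as $|x|\to\infty$, for $P$-almost every $Q$.*

*(c) The overlap $|\Lambda|^{-1}\sum_{x\in\Lambda}q_x$ of a finite set $\Lambda$ tends to $R$ in $L^2$ as $|\Lambda|\to\infty$, uniformly in the shape and position of $\Lambda$.*

*(d) Pass to a further subsequence along which the overlap of the whole torus converges, jointly with the other variables, to $\hat R$. Then, in $L^2$,*

$$
\mathbb E[q_0q_x\mid\hat R]-\hat R^2\longrightarrow\operatorname{Var}(R\mid\hat R)\qquad(|x|\to\infty).
$$

Part (d) concerns the conditioning used in simulations. It shows that clustering in that ensemble is equivalent to $R=\hat R$, the equality of window and global overlaps questioned in [11].

We use two published results. The first is the Brascamp–Lieb inequality [12]. For a density proportional to $\exp(-\sum_eK_e^2/2v_e)$ times a log-concave function, it gives $\operatorname{Var}F\le\mathbb E\sum_ev_e(\partial_eF)^2$.

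The second concerns an infinite bounded array $(S_{ab})$ which is positive semidefinite and whose law is invariant under relabeling. Let $\zeta$ be the law of $S_{12}$. Suppose that the Ghirlanda–Guerra (GG) identities [13] hold: given the entries with $a,b\le n$, the law of $S_{1,n+1}$ is

$$
\frac1n\Big(\zeta+\sum_{l=2}^n\delta_{S_{1l}}\Big). \tag{3}
$$

Then almost surely $S_{12}\ge0$, by Talagrand's positivity principle, and $S_{23}\ge\min(S_{12},S_{13})$, by Panchenko's ultrametricity theorem [14].

The proof has three stages. We first obtain GG identities for a single distant bond. We then obtain them for nonlinear functions of the bulk overlap. Finally we show that any correlation surviving at infinity would make a nondecreasing sequence start positive and tend to zero. This last stage is the main new step.

For $e=\{x,y\}$ put $K_e=J_e\sigma^1_x\sigma^1_y$ and $q_e^{ab}=q^{ab}_xq^{ab}_y$. Let $\mathcal F_n$ be generated by the fields $q^{ab}$ with $a,b\le n$. The first lemma rests on the log-concavity of the disorder given one clone, a device used in [9, 15] and in works cited there.

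**Lemma 1.** *Let $g=1$, or let $g$ be a smooth compactly supported function of finitely many of the variables $K$, including $K_e$. For $H\in L^2(\mathbb P)$ and $h\in L^2(\mathcal F_n)$, as $|x|\to\infty$ we have $\mathbb E[H\tau_xg]\to\mathbb EH\,\mathbb Eg$ and*

$$
\mathbb E\Big[h\,\tau_x\Big(g\,\Big(nq_e^{1,n+1}-\sum_{l=2}^nq_e^{1l}\Big)\Big)\Big]\longrightarrow\mathbb Eh\;\mathbb E[g\,q_e^{12}] . \tag{4}
$$

*Proof.* On the torus, gauge invariance shows that $K$ has density proportional to

$$
Z(K)^{-1}\exp\sum_e\big(K_e-K_e^2/2v_e\big).
$$

Given $K$, the fields $q^{12},q^{13},\dots$ are independent with law $\mu_K$.

Since $\log Z$ is convex, the Brascamp–Lieb inequality applies. For a Lipschitz function $F$ of finitely many $K_e$ and finitely many real $\lambda_x$, it gives

$$
\operatorname{Var}\sum_x\lambda_x\tau_xF\le c_F\sum_x\lambda_x^2 ,
$$

because each variable enters a bounded number of translates of $F$. The constant does not depend on $L$. As $|K_e|=|J_e|$ has Gaussian tails, the bound passes to $\mathbb P$. By duality, $\sum_x\operatorname{Cov}(H,\tau_xF)^2\le c_F\mathbb EH^2$. Hence $\operatorname{Cov}(H,\tau_xF)\to0$, which includes the first claim.

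Now integrate by parts in $K_e$ in the joint density of $(K,q^{12},\dots,q^{1n})$. For $h$ depending on finitely many local overlaps,

$$
\mathbb E\Big[h\,g\Big(nq_e^{1,n+1}-\sum_{l=2}^nq_e^{1l}\Big)\Big]=\mathbb E[hF],\qquad F=\partial_eg+(1-K_e/v_e)g .
$$

This identity passes to $\mathbb P$ and extends to $h\in L^2(\mathcal F_n)$. The case $n=1$, $h=1$ gives $\mathbb EF=\mathbb E[gq_e^{12}]$. Translate the identity by $x$ and use $\operatorname{Cov}(h,\tau_xF)\to0$. ∎

To reach nonlinear functions we use a spin as a probe. With positive probability the bonds of a given spin are such that it feels the overlap of a large window and almost nothing else. Single spin arguments of other kinds yield GG identities in [9, 16].

For a real trigonometric polynomial $f$ on $\mathbb Z^d$, put $R^f_{ab}=\overline{fq^{ab}}$.

**Lemma 2.** *For every even polynomial $\phi$, every $n\ge2$ and every $h\in L^2(\mathcal F_n)$,*

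$$
n\,\mathbb E[h\,\phi(R^f_{1,n+1})]=\mathbb Eh\;\mathbb E\phi(R^f_{12})+\sum_{l=2}^n\mathbb E[h\,\phi(R^f_{1l})] . \tag{5}
$$

*Proof.* We may assume that $|f|\le1$ and that $h$ depends on finitely many local overlaps. Fix $0<s\le1$ and a cube $W$. Set

$$
\phi_s(r)=r\tanh(sr),\qquad \rho_l=\frac1{|W|}\sum_{y\in W\setminus\{0\}}f(y)\,q_y^{1l} .
$$

Choose a smooth function $g\ge0$ of $(K_{0y})_{y\in W\setminus\{0\}}$, not identically zero, supported where

$$
\sum_{y\in W\setminus\{0\}}\big|K_{0y}-sf(y)/|W|\big|\le1/|W| .
$$

Let $M=\sum_y|K_{0y}|$, and let $M_W$ be the part of this sum with $y\notin W$. On the support of $g$ we have $M\le2+M_W$.

We first check that weighting by $g$ has a bounded effect. On the torus, let $\mathbb P^0$ be the law in which clones $1$ and $l$ are sampled with the bonds at the origin omitted from the Hamiltonian. The true law has density between $e^{-4M}$ and $e^{4M}$ with respect to $\mathbb P^0$. Under $\mathbb P^0$ the $K_{0y}$ are independent centered Gaussians, independent of the spins. For any function $X\ge0$ of the two clones it follows that

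$$
\begin{aligned}
\mathbb Eg&\ge e^{-8}\,\mathbb E^0g\;\mathbb E^0e^{-4M},
&\mathbb E[gX]&\le e^{8}\,\mathbb E^0g\;\mathbb E^0X\;\mathbb E^0e^{4M},\\
\mathbb EX&\ge\mathbb E^0X\;\mathbb E^0e^{-4M},
&\mathbb E[gM_W]&\le e^8\,\mathbb E^0g\,\big(\mathbb E^0M_W^2\;\mathbb E^0e^{8M}\big)^{1/2}.
\end{aligned}
$$

By (2), all exponential moments of $M$ are bounded uniformly in $L$. Hence, with $c$ depending only on $v$,

$$
\mathbb E[gX]\le c\,\mathbb Eg\;\mathbb EX,\qquad \mathbb E[gM_W]\le c\,\mathbb Eg\sum_{y\notin W}\sqrt{v(y)} . \tag{6}
$$

The first bound passes to $\mathbb P$, for local $X$ and then for all $X\ge0$. Also $\mathbb Eg>0$ in the limit, because every $v(y)$ is positive.

On the torus, the mean of $q^{1l}_0$ given $K$ and all the other variables $q_y^{1a}$ is $\tanh\sum_yK_{0y}q_y^{1l}$. On the support of $g$, this differs from $\tanh(s\rho_l)$ by at most $1/|W|+M_W$. We make this replacement, let $L\to\infty$, and then replace $\rho_l$ by $R^f_{1l}$. By (6), whenever $h$ does not involve the site $x$,

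$$
\Big|\mathbb E\big[h\,\tau_x(g\,q^{1l}_0\rho_l)\big]-\mathbb E\big[h\,\tau_x\big(g\,\phi_s(R^f_{1l})\big)\big]\Big|\le\delta_W\|h\|_\infty\,\mathbb Eg , \tag{7}
$$

where

$$
\delta_W=\frac1{|W|}+c\sum_{y\notin W}\sqrt{v(y)}+2c\,\mathbb E|\rho_2-R_{12}^f|\longrightarrow0\qquad(W\uparrow\mathbb Z^d).
$$

Send $x\to\infty$ along a sequence with $\sup_y|f(y-x)-f(y)|\to0$. Such a sequence exists because $f$ has finitely many frequencies. Then $\tau_xR^f\to R^f$ uniformly. By Lemma 1, the second expectation in (7) tends to $\mathbb E[h\phi_s(R_{1l}^f)]\,\mathbb Eg$.

The quantity $q_0^{1l}\rho_l$ is a linear combination of the $q^{1l}_e$ with $e=\{0,y\}$, so (4) applies to the first expectation in (7). The right side of (4) is evaluated by (7) with $h=1$. Dividing by $\mathbb Eg$ and letting $W\uparrow\mathbb Z^d$, we obtain (5) for $\phi_s$.

Finally, expand in $s$. All odd Taylor coefficients of $\tanh$ are nonzero, so (5) holds for every positive even power. It is trivial for constants. ∎

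We can now exclude periodic modulations, by Panchenko's synchronization argument [17]. Put

$$
\kappa(x)=\mathbb E[(q_0-R)(q_x-R)]=\mathbb E[q_0q_x]-\mathbb ER^2 .
$$

**Lemma 3.** *We have $|W|^{-1}\sum_{x\in W}|\kappa(x)|\to0$ as $W\uparrow\mathbb Z^d$.*

*Proof.* Fix a wave vector $\xi\notin2\pi\mathbb Z^d$, a phase $\theta$ and a site $x$. Let $f(y)=\frac12(1+\cos(\xi\cdot y+\theta))$, $U=R^f$ and $V=\tau_xU$. The arrays $U$ and $V$ are positive semidefinite and have the same law.

Apply Lemma 2 to all linear combinations of $f$ and its translate. This gives the GG identities for every polynomial in $(U,V)$ that is even under a simultaneous change of sign. Consequently $U_{12}V_{12}\ge0$. Moreover, the entrywise squares $A=U^2$ and $B=V^2$ satisfy the identities jointly, and $A$, $B$ and $A+B$ are ultrametric.

Suppose that $A_{12}\ne B_{12}$ with positive probability. Since their laws agree, there is a number $u$ for which both $\{A_{12}>u\ge B_{12}\}$ and $\{B_{12}>u\ge A_{12}\}$ have positive probability. By the GG identities, with positive probability the first event occurs for the pair $12$ and the second for the pair $13$. Ultrametricity then gives $A_{23}=A_{13}$ and $B_{23}=B_{12}$. Thus $(A+B)_{23}$ is smaller than both $(A+B)_{12}$ and $(A+B)_{13}$, a contradiction.

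Therefore $U_{12}=V_{12}$ for every $x$. Averaging over $x$ gives $R^f_{12}=R/2$. As $\theta$ is arbitrary, the Fourier amplitude of $q$ at $\xi$ vanishes. The amplitude of $q-R$ at zero vanishes by definition. The spectral measure of $q-R$ therefore has no atoms, and the claim follows from Wiener's lemma. ∎

It remains to exclude correlations along sets of zero density. Fix any sequence of sites $x\to\infty$. Along a subsequence, the joint law of $(q^{ab},\tau_xq^{ab},R_{ab})_{a,b}$ converges to that of some $(q^{ab},p^{ab},R_{ab})_{a,b}$. We keep the notation $\mathbb E$ for this law. It is translation invariant and symmetric in the clones. Both $(q,R)$ and $(p,R)$ have the original law, so $\overline{q^{ab}}=\overline{p^{ab}}=R_{ab}$.

In each realization, $\langle u,u'\rangle=\overline{uu'}$ is a scalar product on the span of the fields $1,q^{1j},p^{1l}$, after dividing out null vectors. Define

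$$
Y_{jl}=\langle q^{1j},p^{1l}\rangle-R_{1j}R_{1l},\qquad j,l\ge2 .
$$

Our goal is to show that $Y_{22}=0$.

For $2\le i,j\le n$ we have the identity

$$
\mathbb E\Big[\,nY_{i,n+1}Y_{j,n+1}-\sum_{l=2}^nY_{il}Y_{jl}\;\Big|\;(R_{ab})_{a,b\le n}\Big]=0 . \tag{8}
$$

To prove it, let $\Phi$ be a continuous function of $(R_{ab})_{a,b\le n}$. For $y\ne z$, take $h=\Phi\,(q^{1i}_y-R_{1i})(q_z^{1j}-R_{1j})$, $g=1$ and $e=\{y,z\}$ in (4). This gives

$$
\mathbb E\Big[h\Big(np_y^{1,n+1}p_z^{1,n+1}-\sum_{l=2}^np_y^{1l}p_z^{1l}\Big)\Big]=\mathbb Eh\,\big(\mathbb ER^2+\kappa(y-z)\big).
$$

Average over distinct $y,z\in W$ and let $W\uparrow\mathbb Z^d$. The left side tends to the expectation of $\Phi$ times the expression in (8). On the right, the term with $\mathbb ER^2$ vanishes because $q^{1i}-R_{1i}$ has zero spatial mean. The term with $\kappa$ vanishes by Lemma 3. This proves (8).

We next need the tree formed by the clones. From now on $S_{ab}=R_{ab}^2$, $\zeta$ is the law of $S_{12}$, and $m(t)=\zeta([0,t])$. Note that $m(S_{12})>0$ almost surely. By Lemma 2 with $f=1$, the array $S$ is ultrametric. Furthermore, (3) holds conditionally on all the fields $q^{ab},p^{ab}$ with $a,b\le n$, since this is true before the limit $x\to\infty$. Two standard consequences follow. The first is a form of hierarchical exchangeability [18].

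*(T1) Given the whole array $S$, the law of the fields of a finite ordered set of clones depends only on the entries of $S$ among those clones.*

Indeed, take thresholds $t_1,\dots,t_n$, the largest being $t_b$. By ultrametricity,

$$
\{S_{a,n+1}\ge t_a\ \text{for all }a\le n\}=\{S_{b,n+1}\ge t_b\}\cap\{S_{ab}\ge t_a\ \text{for all }a\le n,\ a\ne b\}.
$$

By (3), the probability of this event given the fields of the first $n$ clones depends only on $(S_{ab})_{a,b\le n}$. Induction on $n$ and symmetry in the clones give (T1).

For the second consequence, let $t=S_{1j}$ for some $j\ge2$. Clone 1 and the clones $a$ with $S_{1a}\ge t$ split into *branches at $t$*. Distinct clones have $S>t$ within a branch, and $S=t$ across branches.

*(T2) Suppose that the first $n\ge j$ clones occupy $\nu$ branches at $t$, with sizes $n_1,\dots,n_\nu$. Then clone $n+1$ joins branch $i$ with probability $(n_i-m(t))/n$. It opens a new branch with probability between $m(t)/n$ and $\nu/n$. Almost surely there are infinitely many branches at $t$.*

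The first probability is read off from (3). Subtracting these probabilities from that of $S_{1,n+1}\ge t$ leaves $(\nu m(t)-\zeta([0,t)))/n$. Since $\nu\ge2$, this lies in the stated range. The last assertion follows from the conditional Borel–Cantelli lemma.

To avoid the signs of the overlaps we use the tensors $w_j=q^{1j}\otimes q^{1j}$, which satisfy $\langle w_i,w_j\rangle=S_{ij}$.

**Lemma 4.** *Almost surely the following holds for all $i,j,l\ge2$ with $l\notin\{i,j\}$. If $S_{1i}=S_{1j}=t$ and $S_{il},S_{jl}\le t$, then $R_{1i}Y_{il}=R_{1j}Y_{jl}$. If in addition $t=0$, then $Y_{jl}=0$.*

*Proof.* Let $j_1<j_2<\cdots$ be the first members of the branches at $t$ opened after clones $i,j,l$ have appeared. These indices are functions of $S$. Put $u=p^{1l}-R_{1l}$, and let $T$ be either $u\otimes1$ or $u\otimes u$. Then $\|T\|\le1$, and $\langle T,w_a\rangle$ equals $R_{1a}Y_{al}$ or $Y_{al}^2$ respectively.

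The vectors $w_{j_{2r}}-w_{j_{2r-1}}$ are orthogonal and have squared norm at most 2. By Bessel's inequality,

$$
\sum_{r\ge1}\langle T,w_{j_{2r}}-w_{j_{2r-1}}\rangle^2\le2 . \tag{9}
$$

Now take any two clones $a,a'$ among $i,j,j_1,j_2,\dots$ that lie in different branches. They satisfy

$$
S_{1a}=S_{1a'}=S_{aa'}=t,\qquad S_{la}=S_{la'}=\min(S_{1l},t).
$$

By (T1), $\mathbb E[\langle T,w_a-w_{a'}\rangle^2\mid S]$ is the same for all such pairs. By (9) it must be zero. Comparing both $i$ and $j$ with $j_1$ proves the first claim.

If $t=0$, the vectors $q^{1j_r}$ are orthonormal, and $\langle u,q^{1j_r}\rangle^2=Y_{jl}^2$ for every $r$. Bessel's inequality forces $Y_{jl}=0$. ∎

The central step extends this insensitivity to clone $l$ itself.

**Lemma 5.** *Almost surely, $S_{1j}=S_{12}$ implies $Y_{j2}^2=Y_{22}^2$.*

*Proof.* For $k\ge2$, let $\Pi_k$ be the orthogonal projection onto

$$
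\mathcal H_k=\Big\{\sum_{j=2}^{k+1}\lambda_jq^{1j}\;:\;\sum_{j=2}^{k+1}\lambda_jR_{1j}=0\Big\}.
$$

Then $\|\Pi_kp^{1l}\|^2$ is at most 1. It is a quadratic form in $(Y_{jl})_{2\le j\le k+1}$, whose coefficients are functions of $(R_{ab})_{a,b\le k+1}$ and are the same for all $l$.

Fix $m_0>0$. Let $\Omega_k$ be the event that $S_{12},\dots,S_{1,k+1}$ have a common value $t$ with $m(t)\ge m_0$, and that clones $2,\dots,k+1$ occupy at most two branches at $t$. Put

$$
\eta_k=\mathbb E\big[\mathbf 1_{\Omega_k}\|\Pi_kp^{12}\|^2\big].
$$

Both $\Omega_k$ and $\Pi_k$ are symmetric in clones $2,\dots,k+1$. Thus (8) with $n=k+1$ gives

$$
k\,\eta_k=(k+1)\,\mathbb E\big[\mathbf 1_{\Omega_k}\|\Pi_kp^{1,k+2}\|^2\big]. \tag{10}
$$

On $\Omega_k$, suppose that clone $k+2$ shares no branch with clones $2,\dots,k+1$. By Lemma 4, the vector $(Y_{j,k+2})_j$ is then a multiple of $(R_{1j})_j$, so $\Pi_kp^{1,k+2}=0$. In the opposite case $\Omega_{k+1}$ occurs. Since $\mathcal H_k\subset\mathcal H_{k+1}$, equation (10) and symmetry imply

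$$
k\,\eta_k\le(k+1)\,\eta_{k+1}. \tag{11}
$$

We now show that $k\eta_k\to0$. Condition on $S_{12}=t$ and write $m=m(t)$. Let $\alpha_k/k$ and $\beta_k/k$ be the probabilities that $S_{1j}=t$ for $2\le j\le k+1$ and that these $k$ clones occupy exactly one and exactly two branches, respectively. Then $\alpha_1=1$ and $\beta_1=0$, and (T2) gives

$$
\alpha_{k+1}=\Big(1-\frac mk\Big)\alpha_k,\qquad \beta_{k+1}\le\Big(1-\frac mk\Big)\beta_k+\frac2k\,\alpha_k .
$$

Hence $\alpha_k\le k^{-m}$ and

$$
\beta_k\le2\sum_{j<k}j^{-1-m}\Big(\frac{j+1}k\Big)^m\le4k^{-m}(1+\log k).
$$

It follows that $k\eta_k\le k\,\mathbb P(\Omega_k)\le5k^{-m_0}(1+\log k)\to0$. Together with (11), this forces $\eta_2=0$.

As $m_0$ is arbitrary, $p^{12}$ is orthogonal to $\mathcal H_2$ almost surely on $\{S_{12}=S_{13}\}$. If $S_{12}>0$, testing against $R_{13}q^{12}-R_{12}q^{13}$ gives $R_{13}Y_{22}=R_{12}Y_{32}$. If $S_{12}=0$, both $q^{12}$ and $q^{13}$ belong to $\mathcal H_2$, so $Y_{22}=Y_{32}=0$. This proves the case $j=3$, and symmetry gives the others. ∎

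*Proof of the Theorem.* Equation (8) with $n=2$, together with symmetry, gives $2\,\mathbb EY_{32}^2=\mathbb EY_{22}^2$. On the other hand, Lemma 5 and (3) give

$$
2\,\mathbb E[Y_{32}^2;\,S_{13}=S_{12}]=\mathbb E\big[Y_{22}^2\,\big(1+\zeta(\{S_{12}\})\big)\big].
$$

Subtracting, we obtain

$$
\mathbb E\big[Y_{22}^2\,\zeta(\{S_{12}\})\big]+2\,\mathbb E[Y_{32}^2;\,S_{13}\ne S_{12}]=0 . \tag{12}
$$

Thus $Y_{22}=0$ when $S_{12}$ is an atom of $\zeta$. Also, $Y_{j2}=0$ whenever $S_{1j}\ne S_{12}$.

Suppose now that $t=S_{12}$ is not an atom. Almost surely $\zeta((t-\epsilon,t))>0$ for every $\epsilon>0$. By (3) and the conditional Borel–Cantelli lemma, some clone $j$ has $S_{1j}=t'\in(t-\epsilon,t)$.

Using (T2), choose $N$ clones in distinct branches at $t$ and $N$ clones in distinct branches at $t'$, avoiding each time the branch of clone 1. Let $w$ and $w'$ be the means of the tensors $w_a$ over the two groups. Then

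$$
\|w-w'\|^2\le t-t'+2/N .
$$

Put $u=p^{12}-R_{12}$. Lemma 5 gives $\langle u\otimes u,w\rangle=Y_{22}^2$, while (12) gives $\langle u\otimes u,w'\rangle=0$. Hence $Y_{22}^4\le\epsilon+2/N$. Letting $N\to\infty$ and $\epsilon\to0$, we conclude that $Y_{22}=0$ almost surely.

Return to the original system. Since $\Gamma_x$ is the conditional expectation of $q_0q_x$ given the translation invariant events, for every cube $W$ we have

$$
\mathbb E(\Gamma_x-R^2)^2\le\mathbb E\Big(\frac1{|W|}\sum_{y\in W}q_yq_{y+x}-R^2\Big)^2 .
$$

Let $x\to\infty$ along our subsequence, and then let $W\uparrow\mathbb Z^d$. The right side tends to $\mathbb EY_{22}^2=0$. Every sequence $x\to\infty$ has such a subsequence, so (a) is proved.

For (b), note that $C(x|R)=\mathbb E[\Gamma_x-R^2\mid R]$, which tends to zero in $L^2$ by (a). This settles the atoms of $P$. For the other values we use monotonicity in $|Q|$.

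Reversing a clone shows that $G(x|Q)=G_x(Q^2)$ for some function $G_x$. By (T1), $\mathbb E[q_0^{ab}q_x^{ab}\mid S]=G_x(S_{ab})$ for $a\ne b$. On the event $t'=S_{13}<S_{12}=t$, choose two groups of $N$ clones as above. Let $z$ and $z'$ be the means of $\sigma^a_0\sigma^a_x$ over the two groups. Then

$$
0\le\mathbb E[(z-z')^2\mid S]=G_x(t)-G_x(t')+O(1/N).
$$

By (3), the law of $(S_{12},S_{13})$ dominates $\frac12\zeta\otimes\zeta$. Therefore $G_x(t')\le G_x(t)$ for $\zeta\otimes\zeta$-almost every pair $t'<t$, simultaneously for all $x$.

For almost every non-atom $t$, both $(t-\epsilon,t)$ and $(t,t+\epsilon)$ have positive $\zeta$-mass for all $\epsilon>0$. The value $G_x(t)$ lies between the $\zeta$-averages of $G_x$ over these two intervals. By the $L^2$ convergence, both averages have limits within $\epsilon$ of $t$. This proves (b).

For (c), the mean square difference equals $|\Lambda|^{-2}\sum_{x,y\in\Lambda}\kappa(x-y)$. For every $r$, this is at most

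$$
\frac{(2r+1)^d}{|\Lambda|}+\sup_{|x|>r}|\kappa(x)| ,
$$

and $\kappa(x)\to0$ by (a).

For (d), the variable $\hat R$ is translation invariant. Hence

$$
\mathbb E[q_0q_x\mid\hat R]=\mathbb E[\Gamma_x\mid\hat R]\longrightarrow\mathbb E[R^2\mid\hat R].
$$

Translation invariance of the torus gives $\mathbb E[R\mid\hat R]=\mathbb E[q_0\mid\hat R]=\hat R$, and (d) follows. ∎

To conclude, the clustering observed in [2] is a theorem for Gaussian spin glasses with summable pair couplings present at all distances, however weak. It holds in three dimensions at every positive temperature and along every direction. A long line, or any large sparse set of sites, measures the same overlap as the bulk. The proof does not distinguish between two states and infinitely many. For these models, therefore, what separates RSB from a two-state picture is the support of $P$, since clustering on that support is automatic.

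Several parts of the picture in [2] remain unproved. We obtain no rate of decay, and so nothing about the exponent or its dependence on $Q$. We do not show that $P$ is nontrivial or that $R=\hat R$. Finally, the strictly nearest neighbour Bernoulli model is not covered: Lemma 1 uses log-concavity, while Lemma 2 and equation (8) use the positivity of $v$ at all distances.
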